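\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}_p}
\newcommand{\Sp}{\mathcal{S}^p}
\newcommand{\Hp}{\mathcal{H}^p}
\newcommand{\Pp}{\mathcal{P}_p(\R)}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{A short proof of propagation of chaos for weakly interacting nonlinear Snell envelopes}
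\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the propagation of chaos theorem of Djehiche, Dumitrescu and Zeng for reflected backward stochastic differential equations (BSDEs) with jumps whose driver and obstacle depend on the solution and on its law. The proof rests on It\^o's formula, stopped as soon as two solutions are about as close as their obstacles. This one estimate yields the well-posedness of the limit equation and of the particle system, and a pathwise bound on the distance between them. The whole solution $(Y,Z,U,K)$ converges in $L^p$, for any $p\ge2$, when the two Lipschitz constants of the obstacle satisfy $\gamma_1+\gamma_2<1$. This threshold cannot be improved.
\end{abstract}

\section{Introduction}

Since Kac \cite{k56}, propagation of chaos has meant the asymptotic independence of any fixed number of particles in a large, weakly interacting system. The usual way to prove it, presented in Sznitman \cite{s91}, is to couple the particles with independent copies of their expected limit and to estimate the difference.

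The same question arises for the BSDEs of Pardoux and Peng \cite{pp90}. Reflection on an obstacle was added by El Karoui et al.\ \cite{ekppq97}, and Hamad\`ene and Ouknine \cite{ho16} treat Poisson noise and c\`adl\`ag obstacles. When a comparison theorem holds, the solution is a Snell envelope for a nonlinear expectation, see Quenez and Sulem \cite{qs14}. Mean-field limits of BSDEs were obtained by Buckdahn et al.\ \cite{bdlp09} and Lauri\`ere and Tangpi \cite{lt22}, and with reflection by Li \cite{l14} and Briand and Hibon \cite{bh21}. Djehiche, Elie and Hamad\`ene \cite{deh19} introduced obstacles that depend on both the solution and its law, with respective Lipschitz constants $\gamma_1$ and $\gamma_2$.

For such obstacles, and in the presence of jumps, propagation of chaos is due to Djehiche, Dumitrescu and Zeng \cite{ddz}. With $L^p$ data, $p\ge2$, they prove well-posedness when $\gamma_1^p+\gamma_2^p<2^{2-3p/2}$, and convergence of the $Y$-component when $\gamma_1^p+\gamma_2^p<2^{2-5p/2}$. Their main theorem is the convergence of the whole solution when $p>2$ and
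\begin{equation}\label{old}
2^{5p/2-2}(\gamma_1^p+\gamma_2^p)<\Big(\frac{p-\kappa}{2p}\Big)^{p/\kappa}\quad\text{for some }\kappa\in[2,p).
\end{equation}
Their proof uses the Snell envelope representation, contractions on short time intervals, a law of large numbers derived from the Skorohod topology and from estimates on jumps, an exchangeability theorem of Yamada--Watanabe type, and two Gronwall arguments. Lin and Xu \cite{lx25} adapt the Snell envelope method to marked point processes. Hu, Moreau and Wang \cite{hmw22} use it for the Brownian limit equation, under a condition that reduces to $\gamma_2<1$ when $\gamma_1=0$. Qian \cite{q23} studies smooth concave constraints with a different direction of reflection.

\paragraph{Main contributions.} We prove the well-posedness and convergence theorems of \cite{ddz} with none of the tools just listed. Theorem \ref{main} is the main statement. There are three ideas.
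\begin{enumerate}
\item While two solutions are further apart than their obstacles, reflection can only bring them closer. A stopped It\^o formula therefore bounds their distance, with constant one in front of the obstacles (Lemma \ref{key}).
\item We bound squared errors by martingales $\E_t[X]$ before taking any norm. If $X$ gives such a bound for the error of the empirical measure, then so does $\rho X+c\,\Gamma_n$, where $\rho<1$ and $\Gamma_n$ is small. Iteration removes $X$ (Proposition \ref{path}). Doob's inequality comes afterwards, so its constant does not restrict $\gamma_1$ and $\gamma_2$.
\item The law of large numbers, uniformly in time, follows from a finite cover of $[0,T]$ and needs no information on the jumps (Lemma \ref{lln}).
\end{enumerate}
The only smallness condition is $\gamma_1+\gamma_2<1$. Each of the three conditions above implies it, since the weakest one gives $(\gamma_1+\gamma_2)^p\le2^{p-1}(\gamma_1^p+\gamma_2^p)<2^{1-p/2}\le1$. We also cover $p=2$ for the whole solution. We drop the comparison condition on the driver, the assumption that the limit has no predictable jumps and, for $p>2$, the domination of the obstacle. Exchangeability of the terminal values is understood as it is used in the proofs of \cite{ddz}; Remark \ref{exch} shows that symmetry of their law alone would not suffice.

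Several ingredients are borrowed. The coupling is that of \cite{s91,lt22,ddz}. The weighted It\^o inequality with a free small parameter is standard \cite{epq97} and is used in \cite{ddz}. Our stopping time is modelled on the $\varepsilon$-optimal times of optimal stopping \cite{qs14}, and bounds by $\E_t[X]$ are in the spirit of Garsia \cite{g73}. The covering argument adapts Ranga Rao \cite{r63}. The estimate in the appendix is of a known type \cite{ekppq97,bptz18}, and we prove it in full. The only result on BSDEs that we quote is the $L^2$ existence and uniqueness theorem of \cite{ho16} for an equation without interaction.

\paragraph{Organization of the paper.} Section 2 contains the basic estimate and solves the limit equation. Section 3 solves the particle system. Section 4 proves propagation of chaos. The appendix supplies the estimates for $Z$, $U$ and $K$.

\paragraph{Notation.} Fix $T>0$ and $p\ge2$. Let $B$ be a real Brownian motion and $N$ an independent Poisson random measure with intensity $dt\,\nu(de)$, where $\nu$ is $\sigma$-finite on $\R^*$. Write $\tilde N$ for the compensated measure and $L^2_\nu=L^2(\R^*,\nu)$. Let $(B^i,N^i)_{i\ge1}$ be independent copies of $(B,N)=(B^1,N^1)$, and let $\F^n=(\mathcal F^n_t)$ be the completed filtration of the first $n$ copies.
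\begin{itemize}
\item $\E_t[X]$ is the c\`adl\`ag version of $\E[X|\mathcal F^n_t]$, and $\|\cdot\|_r$ is the norm of $L^r(\P)$. The Hilbert norms of $\R^n$ and $(L^2_\nu)^n$ are written $|\cdot|$. Integrals $\int_s^t$ are over $(s,t]$.
\item $V_*=\sup_{t\le T}|V_t|$. The space $\Sp$ consists of the c\`adl\`ag adapted $V$ with $\|V\|_{\Sp}=\|V_*\|_p<\infty$, and $\Hp$ of the progressive $V$ with $\|V\|_{\Hp}=\|(\int_0^T|V_s|^2ds)^{1/2}\|_p<\infty$.
\item An \emph{$\F^n$-quadruple} $\Theta=(Y,Z,U,K)$ consists of a real c\`adl\`ag adapted $Y$, a progressive $\R^n$-valued $Z$, a predictable $(L^2_\nu)^n$-valued $U$, and a predictable, c\`adl\`ag, nondecreasing $K$ with $K_0=0$. We set
\begin{gather*}
\|\Theta\|_{(p)}=\|Y\|_{\Sp}+\|Z\|_{\Hp}+\|U\|_{\Hp}+\|K\|_{\Sp},\\
M^{\Theta}_t=\sum_{j=1}^n\Big(\int_0^tZ^j_s\,dB^j_s+\int_0^t\!\int_{\R^*}U^j_s(e)\,\tilde N^j(ds,de)\Big).
\end{gather*}
\item $(\Pp,\W)$ is the $p$-Wasserstein space. It is complete, and convergence in it is weak convergence together with convergence of $p$th moments \cite[Chapter 6]{v09}. For $\bx\in\R^n$ put $L_n[\bx]=\frac1n\sum_j\delta_{x^j}$ and $|\bx|_n=(\frac1n\sum_j|x^j|^p)^{1/p}$, so that
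\begin{equation}\label{emp}
\W(L_n[\bx],L_n[\by])\le|\bx-\by|_n .
\end{equation}
\end{itemize}

\section{Existence and uniqueness for the mean-field reflected BSDE with jumps}

\begin{Definition}
A solution of the mean-field reflected BSDE with coefficients $(f,\xi,h)$ is an $\F^1$-quadruple $\Theta$ such that $\|\Theta\|_{(p)}<\infty$ and, for $t\in[0,T]$,
\begin{equation}\label{MF}
\begin{cases}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,U_s,\P_{Y_s})\,ds+K_T-K_t-(M^\Theta_T-M^\Theta_t),\\[2pt]
Y_t\ge h(t,Y_t,\P_{Y_t}),\qquad \int_0^T\big(Y_{s-}-h(s-,Y_{s-},\P_{Y_{s-}})\big)\,dK_s=0 .
\end{cases}
\end{equation}
\end{Definition}

\begin{Assumption}\label{A}
The variables $(y,z,u,\mu)$ range over $\R\times\R\times L^2_\nu\times\Pp$.
\begin{itemize}
\item[(i)] Each $f(\cdot,y,z,u,\mu)$ is $\F^1$-progressive, and $f(\cdot,0,0,0,\delta_0)\in\Hp$. The map $f$ is Lipschitz in each of $y,z,u,\mu$ with a constant $C_f>0$.
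\item[(ii)] Each $h(\cdot,y,\mu)$ is c\`adl\`ag and $\F^1$-adapted, $h(\cdot,0,\delta_0)\in\Sp$, and
\[
|h(t,y,\mu)-h(t,y',\mu')|\le\gamma_1|y-y'|+\gamma_2\W(\mu,\mu'),\qquad\gamma_1+\gamma_2<1 .
\]
If $p=2$, we also assume that $|h|\le H$ for a random variable $H\in L^2(\mathcal F^1_T)$.
\item[(iii)] $\xi\in L^p(\mathcal F^1_T)$ and $\xi\ge h(T,\xi,\P_\xi)$.
\end{itemize}
\end{Assumption}

This assumption is in force throughout. It follows from Assumption 2.1 of \cite{ddz}, where $h$ is dominated for every $p$, and any of the smallness conditions used there. A superscript $i$ on $\xi,f,h,H$, or on an object built from them, denotes the same functional of $(B^i,N^i)$. Put
\[
\gamma=\frac{\gamma_2}{1-\gamma_1}<1,\qquad\rho=\frac{1+\gamma}2,\qquad\eta=\frac{\rho^2-\gamma^2}{C_f^2T},\qquad\beta=2C_f+4C_f^2+\frac1\eta .
\]
The letter $C$ denotes constants that depend only on $p,T,C_f,\gamma$, and never on $n$.

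\medskip\noindent\textbf{Removing $y$ from the obstacle.}
Let $\bar h(t,\mu)$ be the fixed point of the contraction $y\mapsto h(t,y,\mu)$. The Lipschitz condition gives
\begin{equation}\label{hbar}
|\bar h(t,\mu)-\bar h(t,\mu')|\le\gamma\W(\mu,\mu'),\qquad(1-\gamma_1)|\bar h(t,\delta_0)|\le|h(t,0,\delta_0)| .
\end{equation}
It also shows that $y-h(t,y,\mu)$ equals $y-\bar h(t,\mu)$ times a factor in $[1-\gamma_1,1+\gamma_1]$. If $(\mu_t)$ is c\`adl\`ag and adapted, so is $\bar h(t,\mu_t)$, as the uniform limit of the iterates $y^0=0$, $y^{k+1}_t=h(t,y^k_t,\mu_t)$. The bounds on the factor pass to left limits. Hence \emph{the constraint and the flatness condition are unchanged when $h$ is replaced by $\bar h$.}

\medskip\noindent\textbf{Martingale bounds.}
We say that a nonnegative $X\in L^{p/2}$ \emph{controls} a c\`adl\`ag adapted process $V$ if
\[
e^{\beta t}V_t^2\le\E_t[X]\quad\text{for all }t\in[0,T],\text{ a.s.}
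\]
By right-continuity it suffices to check this for each fixed $t$. We use three properties.
\begin{itemize}
\item[(C1)] Every $V\in\Sp$ is controlled by $e^{\beta T}V_*^2$.
\item[(C2)] If $X$ controls $V$, then $\|V\|_{\Hp}^2\le T\|X\|_{p/2}$ and $\P(V_*>\lambda)\le\lambda^{-2}\E[X]$ for $\lambda>0$. If $p>2$, then also $\|V\|_{\Sp}^2\le\frac p{p-2}\|X\|_{p/2}$.
\item[(C3)] If $X\ge0$ and $X+(\zeta^j)^2$ controls $V^j$ for each $j\le n$, then $X+|\boldsymbol\zeta|_n^2$ controls $|\mathbf V|_n$.
\end{itemize}
The first is clear, and the second follows from the inequalities of Jensen and Doob. The third follows from the conditional Jensen and triangle inequalities for the norm $v\mapsto(\frac1n\sum_j|v^j|^{p/2})^{2/p}$.

\medskip\noindent\textbf{The basic estimate.}
Fix $n$. By \emph{data} we mean a triple $(\zeta,g,S)$, where $\zeta\in L^p(\mathcal F_T^n)$, $S\in\Sp$, and $g(t,y,z,u)$ is a progressive driver on $\R\times\R^n\times(L^2_\nu)^n$, $C_f$-Lipschitz in each of $y,z,u$, with $g(\cdot,0,0,0)\in\Hp$. By \cite{ho16} there is a unique $\F^n$-quadruple with $\|\Theta\|_{(2)}<\infty$ such that\footnote{See Theorem 4.2 and Remark 2.1 of the arXiv version, applied with $S_T$ replaced by $\zeta$. The measures $N^1,\dots,N^n$ form one Poisson measure on $n$ disjoint copies of $\R^*$. Any $\sigma$-finite intensity integrates $1\wedge|e|^2$, as required there, after an injective Borel relabelling of the marks.}
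\begin{equation}\label{R}
\begin{cases}
Y_t=\zeta+\int_t^Tg(s,Y_s,Z_s,U_s)\,ds+K_T-K_t-(M^\Theta_T-M^\Theta_t),\quad t\le T,\\[2pt]
Y_t\ge S_t\ \text{ for }t<T,\qquad\int_0^T(Y_{s-}-S_{s-})\,dK_s=0 .
\end{cases}
\end{equation}
Let $\Theta'$ be the solution for other data $(\zeta',g',S')$, and set
\[
D=Y-Y',\qquad a=|S-S'|,\qquad r_s=|g-g'|(s,Y'_s,Z'_s,U'_s).
\]

\begin{Lemma}\label{key}
If $X$ controls $a$, then for every $t\le T$,
\[
e^{\beta t}D_t^2\le\E_t\Big[X+e^{\beta T}|\zeta-\zeta'|^2+\eta\int_t^Te^{\beta s}r_s^2\,ds\Big].
\]
\end{Lemma}

\begin{proof}
Let $A=K-K'$, $M=M^\Theta-M^{\Theta'}$ and $q=(|Z-Z'|^2+|U-U'|^2)^{1/2}$. Then
\begin{equation}\label{dyn}
dD=-F\,ds-dA+dM,\qquad|F|\le C_f(|D|+\sqrt2\,q)+r,\qquad d\langle M\rangle=q^2ds,
\end{equation}
where $F$ is the difference of the two drivers along the solutions. Young's inequality gives $2DF\le\beta D^2+\frac12q^2+\eta r^2$. Since $A$ is predictable and $M$ does not jump at predictable times, they have no common jumps, and so $[D]=[M]+[A]$. It\^o's formula therefore gives, for $t\le\tau\le T$,
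\begin{equation}\label{ito}
e^{\beta t}D_t^2+\int_t^\tau e^{\beta s}\big(d[M]_s-\tfrac12d\langle M\rangle_s\big)\le e^{\beta\tau}D_\tau^2+\int_t^\tau e^{\beta s}\big(\eta r_s^2\,ds+2D_{s-}dA_s-2D_{s-}dM_s\big).
\end{equation}
Flatness gives $D_{s-}=S_{s-}-Y'_{s-}\le S_{s-}-S'_{s-}$ for $dK$-a.e.\ $s$. With the symmetric bound for $K'$,
\begin{equation}\label{sign}
D_{s-}\le a_{s-}\quad dK\text{-a.e.},\qquad D_{s-}\ge-a_{s-}\quad dK'\text{-a.e.}
\end{equation}
Thus $D_{s-}\,dA_s\le0$ on the set $\{|D_{s-}|>a_{s-}\}$. Given $\epsilon>0$, choose the stopping time
\[
\tau=\inf\{s\ge t:\ D_s^2\le a_s^2+\epsilon\}\wedge T .
\]
On $(t,\tau]$ we have $D_{s-}^2\ge a_{s-}^2+\epsilon$, so the $dA$ term in \eqref{ito} is nonpositive. By right-continuity, $D_\tau^2\le a_\tau^2+\epsilon+|\zeta-\zeta'|^2$.

Now apply $\E_t$ to \eqref{ito}. The integral on the left has nonnegative conditional mean, as $[M]-\langle M\rangle$ is a martingale. The $dM$ term vanishes, as $D_*[M]_T^{1/2}\in L^1$. Optional stopping gives $\E_t[e^{\beta\tau}a_\tau^2]\le\E_t[X]$. Let $\epsilon\to0$.
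\end{proof}

Proposition \ref{stab} in the appendix, which relies only on what precedes, shows that the solution of \eqref{R} satisfies $\|\Theta\|_{(p)}<\infty$.

A \emph{flow} is a c\`adl\`ag, $\F^n$-adapted, $\Pp$-valued process $\mu$ such that $\W(\mu,\delta_0)$ is controlled by some $X$. For $i\le n$, $\zeta\in L^p(\mathcal F^n_T)$ and a flow $\mu$, consider
\begin{equation}\label{frozen}
\zeta,\qquad g(t,y,z,u)=f^i(t,y,z^i,u^i,\mu_t),\qquad S_t=\bar h^i(t,\mu_t).
\end{equation}
These are data by (C2) and \eqref{hbar}; when $p=2$, use $|S|\le H^i$. Let $\cY^i[\zeta,\mu]\in\Sp$ be the first component of the corresponding solution of \eqref{R}.

\begin{Proposition}\label{contr}
Let $\mu,\mu'$ be flows. If $X$ controls $\W(\mu,\mu')$, then $\rho^2X+e^{\beta T}|\zeta-\zeta'|^2$ controls $\cY^i[\zeta,\mu]-\cY^i[\zeta',\mu']$.
\end{Proposition}

\begin{proof}
Here $a\le\gamma\W(\mu,\mu')$ and $r\le C_f\W(\mu,\mu')$. So $\gamma^2X$ controls $a$, and $\E_t[\int_t^Te^{\beta s}r_s^2ds]\le C_f^2T\,\E_t[X]$. Apply Lemma \ref{key} and use $\gamma^2+\eta C_f^2T=\rho^2$.
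\end{proof}

\begin{Theorem}\label{wp1}
Under Assumption \ref{A}, equation \eqref{MF} has a unique solution.
\end{Theorem}

\begin{proof}
Take $n=1$. The deterministic c\`adl\`ag curves in $\Pp$ are flows, and they form a complete space for $d_\beta(\mu,\mu')=\sup_te^{\beta t/2}\W(\mu_t,\mu'_t)$. Let $\Psi(\mu)_t$ be the law of $\cY^1[\xi,\mu]_t$. It is c\`adl\`ag in $t$ by dominated convergence. The solutions of \eqref{MF} correspond exactly to the fixed points of $\Psi$, the constraint at $T$ being Assumption \ref{A}(iii). The constant $d_\beta(\mu,\mu')^2$ controls $\W(\mu,\mu')$, so Proposition \ref{contr} gives $d_\beta(\Psi(\mu),\Psi(\mu'))\le\rho\,d_\beta(\mu,\mu')$.
\end{proof}

\section{The weakly interacting particle system}

We look for $\F^n$-quadruples $\Theta^{i,n}=(Y^{i,n},Z^{i,n},U^{i,n},K^{i,n})$, $i\le n$, with $\|\Theta^{i,n}\|_{(p)}<\infty$, such that for $t\in[0,T]$,
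\begin{equation}\label{PS}
\begin{cases}
Y^{i,n}_t=\xi^{i,n}+\int_t^Tf^i(s,Y^{i,n}_s,Z^{i,i,n}_s,U^{i,i,n}_s,L_n[\bY^n_s])\,ds\\[2pt]
\qquad\qquad+K^{i,n}_T-K^{i,n}_t-(M^{\Theta^{i,n}}_T-M^{\Theta^{i,n}}_t),\\[2pt]
Y^{i,n}_t\ge h^i(t,Y^{i,n}_t,L_n[\bY^n_t]),\\[2pt]
\int_0^T\big(Y^{i,n}_{s-}-h^i(s-,Y^{i,n}_{s-},L_n[\bY^n_{s-}])\big)\,dK^{i,n}_s=0 .
\end{cases}
\end{equation}
Here $\bY^n=(Y^{j,n})_{j\le n}$, and $Z^{i,i,n},U^{i,i,n}$ are the $i$th coordinates of $Z^{i,n},U^{i,n}$. For deterministic $f$ and $h$ this is the system of \cite{ddz}. Random coefficients cover the extension in the last remark of that paper.

\begin{Assumption}\label{B}
The vector $\bxi^n=(\xi^{i,n})_{i\le n}$ has entries in $L^p(\mathcal F_T^n)$, and $\xi^{i,n}\ge h^i(T,\xi^{i,n},L_n[\bxi^n])$ for all $i\le n$.
\end{Assumption}

\begin{Theorem}\label{wp2}
Under Assumptions \ref{A} and \ref{B}, the system \eqref{PS} has a unique solution.
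\end{Theorem}

\begin{proof}
For a c\`adl\`ag adapted $\R^n$-valued $\by$ such that $|\by|_n$ is controlled, let $\Phi(\by)=(\cY^i[\xi^{i,n},L_n[\by]])_{i\le n}$, an element of $(\Sp)^n$. The solutions of \eqref{PS} correspond exactly to the fixed points of $\Phi$. By \eqref{emp}, Proposition \ref{contr} and (C3),
\begin{equation}\label{Phi}
X\text{ controls }|\by-\by'|_n\quad\Longrightarrow\quad\rho^2X\text{ controls }|\Phi(\by)-\Phi(\by')|_n .
\end{equation}
Starting from (C1) and iterating, we see that two fixed points coincide.

For existence, let $\by^0=0$ and $\by^{k+1}=\Phi(\by^k)$, and let $X$ control $|\by^1|_n$. Then $e^{\beta t/2}|\by^{k+1}_t-\by^k_t|_n\le\rho^k\E_t[X]^{1/2}$. The paths of $\E_t[X]$ are bounded, so a.s.\ $\by^k$ converges uniformly to a c\`adl\`ag adapted $\by$, and $\rho^{2k}(1-\rho)^{-2}X$ controls $|\by-\by^k|_n$. The case $k=0$ shows that $\Phi(\by)$ is defined, and \eqref{Phi} gives $\Phi(\by)=\lim_k\by^{k+1}=\by$.
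\end{proof}

\section{Convergence and propagation of chaos}

Let $\Theta=(Y,Z,U,K)$ solve \eqref{MF} and put $\mu_t=\P_{Y_t}$. Let $\Theta^i=(Y^i,Z^i,U^i,K^i)$ be the copy of $\Theta$ driven by $(B^i,N^i)$. For given $n$, write $\bY=(Y^j)_{j\le n}$ and $\bxi=(\xi^j)_{j\le n}$, and set
\[
\varepsilon_n=\sup_{t\le T}\W(L_n[\bY_t],\mu_t).
\]

\subsection{Preliminaries}

The next lemma uses only that the $Y^j$ are i.i.d.\ c\`adl\`ag processes with $Y^j_*\in L^p$.

\begin{Lemma}[Law of large numbers]\label{lln}
$\varepsilon_n\to0$ a.s.\ and in $L^p$.
\end{Lemma}

\begin{proof}
For an interval $I$, let $O^j_I\le2Y^j_*$ be the oscillation of $Y^j$ on $I\cap[0,T]$. Fix $\epsilon>0$. By dominated convergence, each $t\in[0,T]$ admits $\delta>0$ such that $\|O^1_I\|_p\le\epsilon$ for both $I=(t-\delta,t)$ and $I=[t,t+\delta)$. By compactness, finitely many intervals $I$ with $\|O^1_I\|_p\le\epsilon$ cover $[0,T]$. Keep those that meet $[0,T]$, and choose $t_I\in I\cap[0,T]$ in each. For $t\in I\cap[0,T]$, the triangle inequality and \eqref{emp} give
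\[
\W(L_n[\bY_t],\mu_t)\le\Big(\frac1n\sum_{j=1}^n(O^j_I)^p\Big)^{1/p}+\W(L_n[\bY_{t_I}],\mu_{t_I})+\epsilon .
\]
The first term tends a.s.\ to $\|O_I^1\|_p\le\epsilon$ by the strong law. The second tends a.s.\ to $0$, by the Glivenko--Cantelli theorem and the strong law for $p$th moments. So $\limsup_n\varepsilon_n\le2\epsilon$ a.s., and $\epsilon$ is arbitrary. Finally $\varepsilon_n^p\le2^{p-1}(\frac1n\sum_j(Y^j_*)^p+\E[Y_*^p])$, and the right side converges in $L^1$. Hence $(\varepsilon_n^p)$ is uniformly integrable.
\end{proof}

\subsection{Propagation of chaos}

\begin{Assumption}\label{Cc}
As $n\to\infty$, $\E|\xi^{i,n}-\xi^i|^p\to0$ for each $i$, and $\frac1n\sum_{j\le n}\E|\xi^{j,n}-\xi^j|^p\to0$.
\end{Assumption}

The second condition follows from the first when the pairs $(\xi^{j,n},\xi^j)_{j\le n}$ are exchangeable, because the terms of the sum are then equal.

Let $\mathbf e_i$ be the $i$th unit vector of $\R^n$ and $\bar\Theta^i=(Y^i,Z^i\mathbf e_i,U^i\mathbf e_i,K^i)$. Both $\Theta^{i,n}$ and $\bar\Theta^i$ solve \eqref{R} in $\F^n$ with data of the form \eqref{frozen}. In particular,
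\begin{equation}\label{both}
Y^{i,n}=\cY^i[\xi^{i,n},L_n[\bY^n]],\qquad Y^i=\cY^i[\xi^i,\mu].
\end{equation}

\begin{Proposition}[Pathwise error bound]\label{path}
Suppose that Assumptions \ref{A} and \ref{B} hold. Let $w^n_t=\W(L_n[\bY^n_t],\mu_t)$ and $\Gamma_n=|\bxi^n-\bxi|_n^2+\varepsilon_n^2$. Then $e^{\beta T}(1-\rho)^{-2}\Gamma_n$ controls $w^n$, and
\[
|Y^{i,n}_t-Y^i_t|^2\le C\,\E_t\big[|\xi^{i,n}-\xi^i|^2+\Gamma_n\big],\qquad t\le T,\quad i\le n .
\]
\end{Proposition}

\begin{proof}
Suppose that $X$ controls $w^n$. By \eqref{both}, Proposition \ref{contr} and (C3), $\rho^2X+e^{\beta T}|\bxi^n-\bxi|_n^2$ controls $|\bY^n-\bY|_n$. By (C1), $e^{\beta T}\varepsilon_n^2$ controls $\W(L_n[\bY],\mu)$. The triangle inequality, \eqref{emp} and convexity give
\[
(w^n_t)^2\le\frac1\rho\,|\bY^n_t-\bY_t|_n^2+\frac1{1-\rho}\,\W(L_n[\bY_t],\mu_t)^2 .
\]
Since $\rho\ge\frac12$, we conclude that
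\[
X\text{ controls }w^n\quad\Longrightarrow\quad\rho X+\frac{e^{\beta T}}{1-\rho}\,\Gamma_n\text{ controls }w^n .
\]
As $w^n\in\Sp$, some $X_0$ controls $w^n$. By induction, so does $\rho^kX_0+e^{\beta T}(1-\rho)^{-2}\Gamma_n$ for every $k$. Letting $k\to\infty$ proves the first claim. Proposition \ref{contr} then gives the second.
\end{proof}

To speak of laws, we give $Y$ and $K$ the Skorohod metric and $Z$ and $U$ the $L^2(dt)$ norm. We extend vectors by zeros, so that the state space does not depend on $n$.

\begin{Theorem}[Propagation of chaos]\label{main}
Let $p\ge2$ and suppose that Assumptions \ref{A}, \ref{B} and \ref{Cc} hold. Then, for every $i$,
\begin{equation}\label{conv}
\|Y^{i,n}-Y^i\|_{\Sp}+\|Z^{i,n}-Z^i\mathbf e_i\|_{\Hp}+\|U^{i,n}-U^i\mathbf e_i\|_{\Hp}+\|K^{i,n}-K^i\|_{\Sp}\longrightarrow0 .
\end{equation}
For every $k$, the law of $(\Theta^{1,n},\dots,\Theta^{k,n})$ converges to that of $(\bar\Theta^1,\dots,\bar\Theta^k)$, weakly and in $p$-Wasserstein distance. In particular, the law of $(Y^{i,n},Z^{i,i,n},U^{i,i,n},K^{i,n})_{i\le k}$ converges to $\P_\Theta^{\otimes k}$.
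\end{Theorem}

\begin{proof}
By Lemma \ref{lln} and Assumption \ref{Cc}, $\|\Gamma_n\|_{p/2}\to0$. By Proposition \ref{path} and (C2), $w^n\to0$ in $\Hp$, $w^n_*\to0$ in probability and, if $p>2$, $w^n\to0$ in $\Sp$.

The drivers of $\Theta^{i,n}$ and $\bar\Theta^i$ differ by at most $C_fw^n$, and their obstacles by $a^n\le\gamma w^n$. So $\|a^n\|_{\Sp}\to0$ if $p>2$. The same holds for $p=2$ by dominated convergence, since $a^n_*\le2H^i$. Hence
\[
\theta_n=\|\xi^{i,n}-\xi^i\|_p+C_f\|w^n\|_{\Hp}+\|a^n\|_{\Sp}\longrightarrow0 .
\]
Proposition \ref{stab} gives $\|\Theta^{i,n}-\bar\Theta^i\|_{(p)}^2\le C\theta_n(\theta_n+\|K_T\|_p)$, which proves \eqref{conv}. The Skorohod metric is at most the uniform one, so the Wasserstein distance in the statement is at most $\sum_{i\le k}\|\Theta^{i,n}-\bar\Theta^i\|_{(p)}$. The last claim follows by projection.
\end{proof}

\begin{Remark}[The threshold is sharp]
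Let $\gamma_1+\gamma_2=1$, $f=0$ and $\xi=\xi^{i,n}=0$. Let $h(y,\mu)$ be the projection of $\gamma_1y+\gamma_2\int x\,\mu(dx)$ onto $[-1,1]$. For every $c\in[0,1/T]$, the quadruple $(c(T-t),0,0,ct)$ solves \eqref{MF}, and $n$ copies of it solve \eqref{PS}. So uniqueness fails, and particle solutions need not converge. A related example appears in \cite{q23}.
\end{Remark}

\begin{Remark}[On exchangeability]\label{exch}
Assumption 4.1 of \cite{ddz} is worded as symmetry of the law of $\bxi^n$, together with $\xi^{i,n}\to\xi^i$ in $L^p$ for each $i$. The proofs there use exchangeability of the pairs $(Y^{j,n},Y^j)_{j\le n}$, hence of $(\xi^{j,n},\xi^j)_{j\le n}$, which gives Assumption \ref{Cc}. Symmetry of the law of $\bxi^n$ alone does not imply the conclusion, as the following example shows.

Take $T=2$ and $h=-1$, and let $f(\mu)$ be the standard deviation of $\mu$, a $1$-Lipschitz function. Put $\xi^j=\operatorname{sgn}(B^j_2-B^j_1)$. Let $\xi^{j,n}=\xi^j$ for $j\le n/2$ and $\xi^{j,n}=\operatorname{sgn}B^j_1$ for $j>n/2$. The entries of $\bxi^n$ are i.i.d., and $\xi^{i,n}=\xi^i$ once $n\ge2i$. Since $f$ is nonnegative and translation invariant, the solutions have $K=0$ and
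\[
Y^{j,n}_t=\E_t\Big[\xi^{j,n}+\int_t^2f\big(L_n[\E_s[\bxi^n]]\big)ds\Big],\qquad Y^1_t=\E_t[\xi^1]+\int_t^2\sqrt{v_s}\,ds,
\]
where $v_s=\operatorname{Var}\E_s[\xi^1]$. Let $v'_s=\operatorname{Var}\E_s[\operatorname{sgn}B^1_1]$. Then $v_s=0<v'_s$ on $(0,1]$ and $v_s<1=v'_s$ on $[1,2)$. The law of large numbers and bounded convergence give $Y^{1,n}_0\to\int_0^2\sqrt{(v_s+v'_s)/2}\,ds>Y^1_0$.
\end{Remark}

\appendix
\section{Technical results}

This appendix concerns only equation \eqref{R}, which has no interaction. We keep the notation of Lemma \ref{key} and its proof. For a real c\`adl\`ag local martingale $L$ with $L_0=0$, we use the Burkholder--Davis--Gundy (BDG) inequality $\|L_*\|_\alpha\le C_\alpha\|[L]_T^{1/2}\|_\alpha$ for $\alpha\ge1$. We also use the classical bound $\|\langle L\rangle_T^{1/2}\|_p\le C_p\|[L]_T^{1/2}\|_p$ for $p\ge2$; see \cite{llp80}.

\begin{Proposition}[$L^p$ stability]\label{stab}
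The solution of \eqref{R} satisfies $\|\Theta\|_{(p)}<\infty$. For two sets of data,
\[
\|\Theta-\Theta'\|_{(p)}^2\le C\theta\,(\theta+\|K'_T\|_p),\qquad\text{where }\theta=\|\zeta-\zeta'\|_p+\|r\|_{\Hp}+\|a\|_{\Sp}.
\]
\end{Proposition}

\begin{proof}
It suffices to prove the inequality when $\theta$ and $b=\|K'_T\|_p$ are finite. The first claim then follows by taking $(\zeta',g',S')=0$, for which $\Theta'=0$.

Let $x=\|D_*\|_p$ and $m=\|[M]_T^{1/2}\|_p$, and assume for now that both are finite, as they are when $p=2$. From \eqref{dyn} and the two martingale inequalities,
\begin{equation}\label{a1}
\|q\|_{\Hp}+\|F\|_{\Hp}+\|A\|_{\Sp}\le C(\theta+x+m).
\end{equation}
Put $V=\int_0^T|F_s|\,ds+K_T+K'_T$. Since $K_T+K_T'=A_T+2K'_T$, we have $\|V\|_p\le C(\theta+b+x+m)$. We claim that
\begin{equation}\label{a2}
x^2+m^2\le C\theta(\theta+b+x+m).
\end{equation}
Young's inequality then gives $x^2+m^2\le C\theta(\theta+b)$, and \eqref{a1} completes the proof.

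\smallskip\noindent\emph{Case $p>2$.} By Lemma \ref{key} and (C1), $e^{\beta T}(a_*^2+|\zeta-\zeta'|^2+\eta\int_0^Tr_s^2ds)$ controls $D$. So (C2) gives $x\le C\theta<\infty$. Integration by parts gives
\[
[M]_T\le[D]_T=D_T^2-D_0^2-2\int_0^TD_{s-}\,dD_s\le D_*^2+2D_*V+2\Big|\int_0^TD_{s-}\,dM_s\Big| .
\]
Take norms in $L^{p/2}$. The BDG and Cauchy--Schwarz inequalities yield $m^2\le Cx(x+\|V\|_p+m)$, and \eqref{a2} follows.

It remains to show that $m<\infty$. Stop all processes at $\sigma_k=\inf\{t:[M]_t\ge k\}\wedge T$. As $M$ and $A$ have no common jumps, $|\Delta M|\le2D_*$, so $[M]_{\sigma_k}\le k+4D_*^2\in L^{p/2}$. Our bound on $m$ used only \eqref{dyn}, $x\le C\theta$ and $\|K'_T\|_p\le b$, and these remain true after stopping. Hence $\|[M]_{\sigma_k}\|_{p/2}\le C\theta(\theta+b)$, and we let $k\to\infty$.

\smallskip\noindent\emph{Case $p=2$.} By \eqref{sign}, $D_{s-}\,dA_s\le a_*\,d(K+K')_s$. Put $R=e^{\beta T}(D_T^2+\eta\int_0^Tr_s^2ds+2a_*V)$ and use \eqref{ito} with $\tau=T$. Taking expectations at $t=0$ gives $m^2\le2\E[R]$. Taking the supremum over $t$ first and using BDG gives $x^2\le\E[R]+Cm^2+Cxm$. Hence $x^2+m^2\le C\E[R]\le C\theta(\theta+\|V\|_2)$, and \eqref{a2} follows.
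\end{proof}

\end{document}
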